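# An order-statistics proof of the oracle inequality for hyperbolic wavelet selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Akakpo's oracle inequality for intensity estimation by selection of hyperbolic wavelet pyramids. The only probabilistic input is a scalar Bernstein bound for signed sums of wavelets of the same scale. The proof needs no concentration of suprema, chaining, truncation event or union bound over models. It also removes a factor $(\log n)^{2d}$ from the restriction on the maximal resolution. Finally, we show that one of the original hypotheses must be understood as the original proof uses it, since the theorem is otherwise false.

## 1. Introduction

### Previous work

Akakpo [1] estimates a multivariate intensity by penalized selection among exponentially many sets of wavelets, called pyramids. Her main result, Theorem 1 of [1], says that the selected pyramid does as well as the best one, up to a constant factor and a remainder. All references to [1] are to the arXiv version.

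Her proof, the only one I know, follows the method of Barron, Birgé and Massart [3, 5, 8], which Reynaud-Bouret [9] extended to Poisson processes. After the usual comparison of penalized criteria, it has five steps:

1. Write the noise on a union of two models as a supremum, and truncate it on an event where all noise coefficients are small.
2. Apply a Talagrand-type inequality to the truncated supremum.
3. Compare true and estimated variances on a second event.
4. Count the models and take a weighted union bound over them.
5. Control the risk outside the two events by fourth moments.

In a regression setting, Baraud [2] replaces Talagrand's inequality by chaining from scalar Bernstein bounds. His argument keeps the truncation and the union bound over models.

### What is new

We replace all five steps by one estimate on the sorted noise coefficients. If $k$ coefficients of one scale are large, then some signed sum of $k$ coefficients is large. The sup norm of the corresponding sum of wavelets does not grow with $k$, so Bernstein's inequality is effective without truncation. It places the sorted noise below a logarithmic profile, up to an excess of bounded total expectation. Summing the profile bounds the noise on all pyramids at once.

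The union bound we use for order statistics is classical. It appears in the proof of Proposition 1 of Latała [7], who also sums excesses over a logarithmic profile. Such profiles are used for Gaussian regression in [4, Appendix E]. The contribution here is to show that this device, applied scale by scale, proves the whole oracle inequality.

The resulting theorem is also stronger:

- The concentration hypothesis is needed only for single functions.
- The maximal level $L$ may satisfy $2^L=O(n)$, instead of $2^L\le n/((\log n)/d)^{2d}$.
- The fourth-moment hypothesis and the lower bound on the variance estimators are dropped.
- The constants are explicit, and the remainder does not involve $\|s\|$.

One hypothesis needs care. Assumption (Rem) of [1] bounds a perturbation on "all" index sets $m$, and the proof in [1] applies it to a data-dependent set. We use it in the same sense. When its constant $\kappa_6'$ is zero, as in Corollaries 1–4 of [1], this is equivalent to assuming it for fixed sets. When $\kappa_6'>0$, the theorem with (Rem) for fixed sets only is false. Section 5 gives a counterexample and the correct bound for that reading.

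## 2. Setting and statement

We write $n,R,L,\kappa_i$ for the quantities $\bar n,\bar R,L_\bullet,\kappa_i'$ of [1].

**Wavelets.** Let $d\ge2$, and let $(\Psi_\lambda,\Psi^\star_\lambda)_{\lambda\in\Lambda}$ be a biorthogonal tensor-product wavelet basis on $Q=[0,1]^d$. The index set is a disjoint union of *blocks* $\nabla_{\mathbf j}=\nabla_{j_1}\times\dots\times\nabla_{j_d}$, with all $j_r\ge j_0\ge0$. The *level* of a block is $|\mathbf j|=j_1+\dots+j_d$.

In [1], $|\nabla_{j_0}|=2^{j_0}+B$ and $|\nabla_j|=2^{j-1}$ for $j>j_0$. The univariate wavelets indexed by $\nabla_j$ have unit $L^2$ norm and are bounded by $\kappa2^{j/2}$, and each point lies in at most $\kappa$ of their supports. With $\mu=2+B2^{1-j_0}$, this gives

$$
2^{j-1}\le|\nabla_j|\le\mu2^{j-1},
\qquad
\sum_{\lambda\in\nabla_{\mathbf j}}|\Psi_\lambda|\le\kappa^{2d}2^{|\mathbf j|/2}.
\tag{1}
$$

Rescaling to another rectangle $Q$ only multiplies the last bound by $\mathrm{Vol}(Q)^{-1/2}$.

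**Pyramids.** Let $\Lambda_\ell$ be the union of the blocks of level $\ell$, and let $P_\ell=|\Lambda_\ell|$. Fix $L\ge dj_0$ and put

$$
m_\bullet=\bigcup_{\ell\le L}\Lambda_\ell,
\qquad
\delta_i=2^{1-i}\mu^{-d}(i+2)^{-(d+2)}\quad(i\ge0).
$$

A *pyramid* of index $h\in\{dj_0+1,\dots,L+1\}$ is a set $m\subset m_\bullet$ that contains every $\Lambda_\ell$ with $\ell<h$, and exactly $\lfloor\delta_iP_{h+i}\rfloor$ elements of $\Lambda_{h+i}$ for $0\le i\le L-h$. Let $\mathcal M$ be the set of all pyramids. This is the collection used in [1].

**The estimator.** Let $M$ be a random measure on $Q$ whose mean has a bounded density $s$. We observe a random measure $\widehat M$, possibly equal to $M$. Define

$$
\beta_\lambda=\int\Psi_\lambda s,\qquad
\hat\beta_\lambda=\int\Psi_\lambda\,d\widehat M,\qquad
\xi_\lambda=\int\Psi_\lambda\,dM-\beta_\lambda,\qquad
\rho=\hat\beta-\beta-\xi .
$$

For a sequence $u$, write $\|u\|_m^2=\sum_{\lambda\in m}u_\lambda^2$. For a function $f$, write $\|f\|_\Psi^2=\sum_\lambda\langle f,\Psi_\lambda\rangle^2$. Put $s_m=\sum_{\lambda\in m}\beta_\lambda\Psi_\lambda^\star$.

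Given $n>0$, $R\ge\max(\|s\|_\infty,1)$ and statistics $\hat\sigma_\lambda^2\ge0$, set

$$
\operatorname{pen}(m)=\sum_{\lambda\in m}\frac{c_1\hat\sigma_\lambda^2+c_2R}{n},
\qquad
\hat m\in\operatorname*{argmin}_{m\in\mathcal M}\bigl\{-\|\hat\beta\|_m^2+\operatorname{pen}(m)\bigr\},
\qquad
\tilde s=\sum_{\lambda\in\hat m}\hat\beta_\lambda\Psi^\star_\lambda .
$$

**Hypotheses.**

**(H1)** If $f=\sum_{\lambda\in S}\pm\Psi_\lambda$, where $S$ is a nonempty subset of one block of level at most $L$, then for all $x>0$,

$$
\mathbb P\left(\int f\,dM-\int fs\ \ge\ \sqrt{\frac{\kappa_2R|S|x}{n}}+\frac{\kappa_3\|f\|_\infty x}{n}\right)\le e^{-x}.
$$

**(H2)** $\mathbb E\hat\sigma_\lambda^2\le\kappa_4R$ for all $\lambda\in m_\bullet$.

**(H3)** $\mathbb E\|\rho\|_m^2\le(\kappa_6R\,\mathbb E|m|+w)/n$ for every possibly random set $m\subset m_\bullet$.

Note that (H3) always holds with $\kappa_6=0$ and $w=n\,\mathbb E\|\rho\|_{m_\bullet}^2$. If $\widehat M=M$, it holds with $\kappa_6=w=0$.

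**Theorem 1.** *Assume (H1)–(H3) and $2^L\le An$. There is a constant $K$, given in (6) and depending only on $\kappa_2,\kappa_3,A,\kappa,\mu,d$, such that for all $c_1\ge0$ and $c_2\ge5(K+\kappa_6)$,*

$$
\mathbb E\|s-\tilde s\|_\Psi^2
\le\min_{m\in\mathcal M}\left\{4\|s-s_m\|_\Psi^2+(2\kappa_4c_1+3c_2)\frac{R|m|}{n}\right\}+\frac{14w}{n}.
$$

Section 3 proves this without using any outside result. Section 4 checks that it contains Theorem 1 of [1].

## 3. Proof

Put

$$
b=2\max(\kappa_2,\,A\kappa_3^2\kappa^{4d}),\qquad v=\frac{bR}{n},\qquad g_\ell(y)=y+2^{\ell-L}y^2 .
$$

For $\ell\le L$, the function $g_\ell$ is increasing on $[0,\infty)$, vanishes at $0$, and satisfies

$$
\int_0^\infty g_\ell(u)e^{-u}\,du=\int_0^\infty g_\ell'(u)e^{-u}\,du\le3.
\tag{2}
$$

### Step 1. Sort the noise

**Lemma 2.** *There are random variables $W_\ell\ge0$ with $\sum_{\ell\le L}\mathbb EW_\ell\le3\cdot4^d$ and the following property. For every outcome, every $\ell\le L$, every $\delta\in(0,1]$ and every $S\subset\Lambda_\ell$ with $|S|\le\delta P_\ell$,*

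$$
\frac{\|\xi\|_S^2}{9v}\le\delta P_\ell\left[g_\ell\Bigl(\log\frac{2e}{\delta}\Bigr)+3\right]+W_\ell .
$$

*Proof.* Fix a block of level $\ell$ and size $p$, and write $g=g_\ell$. Take $k$ of its indices and any signs, and apply (H1) with $x=ky$. By (1), the threshold in (H1) is at most

$$
k\left(\sqrt{\kappa_2Ry/n}+\kappa_3\kappa^{2d}2^{\ell/2}y/n\right)\le k\sqrt{v\,g(y)},
$$

where we used $R\ge1$ and $2^L\le An$. Thus the signed sum of these $k$ variables $\xi_\lambda$ exceeds $k\sqrt{v\,g(y)}$ with probability at most $e^{-ky}$.

List the numbers $\xi_\lambda^2$ of the block in decreasing order as $vg(Y_1),\dots,vg(Y_p)$. This defines $Y_1\ge\dots\ge Y_p\ge0$. If $Y_k>y$, then one of the $2^k\binom pk$ signed sums exceeds $k\sqrt{v\,g(y)}$. Hence

$$
\mathbb P(Y_k>y)\le(2ep/k)^ke^{-ky}.
$$

The excess $U_k=\bigl(Y_k-2\log(2ep/k)\bigr)_+$ therefore satisfies, for $u>0$,

$$
\mathbb P(U_k>u)\le\Bigl(\frac{k}{2ep}\Bigr)^ke^{-ku}\le\frac{2^{-k}}{p}\,e^{-u},
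$$

because $(k/p)^k\le k/p$ and $ke^{-k}\le1$. By (2), $\mathbb E\sum_kg(U_k)\le3/p$.

Let $W_\ell$ be the sum of $\sum_kg(U_k)$ over the blocks of level $\ell$. By (1),

$$
\sum_{\ell\le L}\mathbb EW_\ell\le3\sum_{\mathbf j}\frac1{|\nabla_{\mathbf j}|}\le3\Bigl(\sum_{j\ge0}2^{1-j}\Bigr)^d=3\cdot4^d .
$$

The rest is deterministic. We have $Y_k\le2\log(2e/\delta)+2\log_+(\delta p/k)+U_k$. Since $(2x+2y+z)^2\le9(x^2+y^2+z^2)$, it follows that

$$
\tfrac19\,g(Y_k)\le g\bigl(\log(2e/\delta)\bigr)+g\bigl(\log_+(\delta p/k)\bigr)+g(U_k).
\tag{3}
$$

Sum (3) over the elements of $S$, each taken with its own block and rank. The first terms contribute at most $\delta P_\ell\,g(\log(2e/\delta))$, and the last terms at most $W_\ell$. In a block of size $p$, the middle terms contribute at most

$$
\int_0^{\delta p}g\bigl(\log(\delta p/x)\bigr)\,dx=\delta p\int_0^\infty g(u)e^{-u}\,du\le3\delta p .
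$$

The block sizes add up to $P_\ell$, which proves the lemma. ∎

### Step 2. Sum over the levels of a pyramid

**Lemma 3.** *Every random pyramid $m$ satisfies $\mathbb E\|\xi\|_m^2\le KR\,\mathbb E|m|/n$.*

*Proof.* Fix an outcome, and let $h$ be the index of $m$. The number of blocks of level $\ell$ is

$$
J_\ell=\binom{\ell-dj_0+d-1}{d-1}=\prod_{r=1}^{d-1}\frac{\ell-dj_0+r}{r}.
$$

Comparing factors gives $J_{h+i}\le(i+2)^{d-1}J_{h-1}$. By (1), $2^{\ell-d}J_\ell\le P_\ell\le\mu^d2^{\ell-d}J_\ell$. Therefore

$$
\delta_iP_{h+i}\le\frac{4P_{h-1}}{(i+2)^3}\le\frac{4|m|}{(i+2)^3}.
\tag{4}
$$

With $\theta=d\log\mu+d+3\ge5$, we also have

$$
\log(2e/\delta_i)=1+i\log2+d\log\mu+(d+2)\log(i+2)\le\theta(i+2).
\tag{5}
$$

Apply Lemma 2 to each $S=m\cap\Lambda_\ell$. For $\ell<h$ take $\delta=1$, so that the bracket is at most $9$. For $\ell=h+i$ take $\delta=\delta_i$. With $W=\sum_\ell W_\ell$, (4) and (5) give

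$$
\begin{aligned}
\frac{\|\xi\|_m^2}{9v}
&\le9|m|+4|m|\sum_{i=0}^{L-h}\left(\frac{\theta}{(i+2)^2}+\frac{\theta^2\,2^{h+i-L}}{i+2}+\frac3{(i+2)^3}\right)+W\\
&\le\bigl(9+4(\theta+\theta^2+1)\bigr)|m|+W\ \le\ 6\theta^2|m|+W .
\end{aligned}
$$

Take expectations. Since $|m|\ge1$, the lemma holds with

$$
K=9b\,(6\theta^2+3\cdot4^d).
\tag{6}
$$

∎

### Step 3. Compare the criteria

This step is standard. Fix $m\in\mathcal M$ and put $\varepsilon=\hat\beta-\beta=\xi+\rho$. By the definition of $\hat m$,

$$
\|\hat\beta\|^2_{m\setminus\hat m}\le\|\hat\beta\|^2_{\hat m\setminus m}+\operatorname{pen}(m)-\operatorname{pen}(\hat m).
$$

Using $(x+y)^2\le2x^2+2y^2$ twice, we get

$$
\|\beta\|^2_{m\setminus\hat m}\le4\|\beta\|^2_{\hat m\setminus m}+2\|\varepsilon\|_m^2+4\|\varepsilon\|_{\hat m}^2+2\operatorname{pen}(m)-2\operatorname{pen}(\hat m).
$$

By biorthogonality, $\|s-\tilde s\|_\Psi^2=\|\beta\|^2_{\Lambda\setminus(m\cup\hat m)}+\|\beta\|^2_{m\setminus\hat m}+\|\varepsilon\|^2_{\hat m}$. Hence

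$$
\|s-\tilde s\|_\Psi^2\le4\|s-s_m\|_\Psi^2+2\bigl[\|\varepsilon\|_m^2+\operatorname{pen}(m)\bigr]+\bigl[5\|\varepsilon\|_{\hat m}^2-2\operatorname{pen}(\hat m)\bigr].
\tag{7}
$$

For both $m'=m$ and $m'=\hat m$, Lemma 3, (H3) and $c_2\ge5(K+\kappa_6)$ give

$$
\mathbb E\|\varepsilon\|_{m'}^2\le\frac{2c_2}5\cdot\frac{R\,\mathbb E|m'|}{n}+\frac{2w}n .
$$

Since $\operatorname{pen}(\hat m)\ge c_2R|\hat m|/n$, the last term of (7) has expectation at most $10w/n$. By (H2), the middle term has expectation at most $(2\kappa_4c_1+3c_2)R|m|/n+4w/n$. This proves Theorem 1. ∎

## 4. Recovering Akakpo's theorem

In our notation, the assumptions of [1] are the following, with $w=w(n)=o(n)$.

- **(Conc)** Let $T$ be a countable set of unit vectors $t\in\mathbb R^{m_\bullet}$ with $\|\sum t_\lambda\Psi_\lambda\|_\infty\le B_T$, and let $Z=\sup_{t\in T}\sum t_\lambda\xi_\lambda$. Then for $x>0$,
$$\mathbb P\bigl(Z\ge\kappa_1\mathbb EZ+\sqrt{\kappa_2\|s\|_\infty x/n}+\kappa_3B_Tx/n\bigr)\le e^{-x}.$$
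- **(Var)** For $\lambda\in m_\bullet$, $\mathbb E\hat\sigma_\lambda^2\le\kappa_4\max(\|s\|_\infty,1)$. Outside an event of probability $p_\sigma\le w/n$, all $\lambda\in m_\bullet$ satisfy $n\operatorname{Var}\xi_\lambda\le\kappa_5\max(\hat\sigma^2_\lambda,1)$.
- **(Rem)** For all $m\subset m_\bullet$, $\mathbb E\|\rho\|_m^2\le(\kappa_6\|s\|_\infty|m|+w)/n$. Moreover,
$$\max\bigl\{n^{-1}((\log n)/d)^{-(d+1)/2},\sqrt{p_\sigma}\bigr\}\,\bigl(\mathbb E\|\rho\|_{m_\bullet}^4\bigr)^{1/2}\le w/n.$$

Theorem 1 of [1] asserts that if $2^L\le n/((\log n)/d)^{2d}$ and $c_1,c_2$ are large enough, then

$$
\begin{aligned}
\mathbb E\|s-\tilde s\|_\Psi^2\le{}&C_1\min_{m\in\mathcal M}\left\{\|s-s_m\|_\Psi^2+\frac{R|m|}n\right\}\\
&+C_2\frac{\max(\|s\|_\Psi^2,\|s\|_\infty,1)}{n}\Bigl(1+((\log n)/d)^{-3(d+1)/2}+w\Bigr).
\end{aligned}
\tag{8}
$$

Our hypotheses follow directly from hers.

- For (H1), apply (Conc) to the single vector with entries $\pm|S|^{-1/2}$ on $S$ and $0$ elsewhere. In this case $\mathbb EZ=0$.
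- (H2) follows from the first half of (Var).
- (H3) follows from the first half of (Rem), with random sets allowed and $|m|$ replaced by its expectation. This is how [1] uses it, to bound the term $\chi_R^2(m\cup\hat m)=\|\rho\|^2_{m\cup\hat m}$. If $\kappa_6=0$, the single fixed set $m_\bullet$ suffices.
- Her bound on $L$ is $2^L\le An$ with $A=(d/\log n)^{2d}$. We may take $A=1$ for $n\ge e^d$, and $A=(d/\log2)^{2d}$ for all $n\ge2$. So the threshold for $c_2$ is uniform in $s$ and in $n\ge2$. For $1<n<2$, Theorem 1 applies with the $n$-dependent value of $A$.

Theorem 1 now gives (8) with $C_1=\max(4,\,2\kappa_4c_1+3c_2)$ and $C_2=14$.

**Verifying (H1) in applications.** Talagrand's inequality is not needed here either. Suppose that $M$ is the empirical measure of $n$ independent points with density $s$, or that $nM$ is a Poisson process with intensity $ns$. The classical Bernstein inequality ([8, Proposition 2.9], [9, Proposition 7]) states that for bounded $f\neq0$ and $x>0$,

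$$
\mathbb P\left(\int f\,dM-\int fs\ge\sqrt{\frac{2x}{n}\int f^2s}+\frac{\|f\|_\infty x}{3n}\right)\le e^{-x}.
$$

For $f$ as in (H1), at most $\kappa^d$ summands are nonzero at any point. By Cauchy–Schwarz, $\int f^2s\le\kappa^dR|S|$. So (H1) holds with $\kappa_2=2\kappa^d$ and $\kappa_3=1/3$. In each of the five examples of [1], $M$ is of one of these two types.

## 5. Why (Rem) must cover random sets

Suppose (Rem) is known only for fixed sets. Applying it to $m_\bullet$ gives (H3) with $(\kappa_6,w)$ replaced by $(0,\ w+\kappa_6\|s\|_\infty|m_\bullet|)$. Theorem 1 then yields (8) with the additional term

$$
14\,\kappa_6\|s\|_\infty|m_\bullet|/n .
$$

The next example shows that a term of this order is necessary.

**Proposition 4.** *There is a sequence of experiments, with $n\to\infty$ and $2^L=\sqrt n$, that satisfies (Conc), (Var) and the fixed-set form of (Rem) with $R=w=\kappa_1=\dots=\kappa_6=1$, and has the following property. For any fixed $c_1,c_2\ge0$, the risk of $\tilde s$ is eventually at least $|m_\bullet|/n\ge2^{-d}n^{-1/2}$, while the right side of (8) is $O(1/n)$.*

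*Proof.* Take the Haar basis, with $j_0=B=0$, and let $n=4^L$ with $L\to\infty$. Let $s=1$ and $\hat\sigma_\lambda^2=1$, and let $M$ be Lebesgue measure. Then $\xi=0$, so (Conc) and (Var) hold, with $p_\sigma=0$.

Let $G$ be an event of probability $1/L$, and give $\widehat M$ the density

$$
1+\mathbf 1_G\sqrt{L/n}\sum_{\lambda\in m_\bullet}\Psi_\lambda .
$$

By (1), the perturbation is at most $\kappa^{2d}(L+1)^d\sqrt L\,2^{-L/2}$ in absolute value. So this density is positive for large $L$.

Here $\rho_\lambda=\mathbf 1_G\sqrt{L/n}$ on $m_\bullet$. Thus $\mathbb E\|\rho\|_m^2=|m|/n$ for every fixed $m\subset m_\bullet$. Since $2^{L-d}\le|m_\bullet|\le(L+1)^d2^L$, we also have

$$
\bigl(\mathbb E\|\rho\|^4_{m_\bullet}\bigr)^{1/2}=\sqrt L\,|m_\bullet|/n\to0 .
$$

So both halves of (Rem) hold for large $L$.

All $\beta_\lambda$ are nonnegative. On $G$, therefore, every $\lambda\in m_\bullet$ has $\hat\beta_\lambda^2\ge L/n$, which eventually exceeds its penalty $(c_1+c_2)/n$. The procedure then selects $m_\bullet$, the pyramid of index $L+1$, and its loss is $L|m_\bullet|/n$. Hence the risk is at least $|m_\bullet|/n$.

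On the other hand, (4) shows that the pyramid of index $1$ consists of the constant function alone. It has dimension $1$ and no bias, so the right side of (8) is $O(1/n)$. ∎

The only application in [1] with $\kappa_6>0$ is Corollary 5, on discretely observed Lévy processes. It requires a separate check of (H3), which I do not carry out here.

## Appendix. The approximation theorem

To derive rates, [1] combines the oracle inequality with a deterministic approximation bound, its Theorem 2. We include a proof for completeness. The argument is that of [1, 6], and no novelty is claimed for it.

Let $0<p<\infty$, $0<q\le\infty$ and $\alpha>\gamma:=(1/p-1/2)_+$. Let $f\in L^2(Q)$ have coefficients $\beta$ such that, for every $\ell$,

$$
\Bigl\|\bigl(\|(\beta_\lambda)_{\lambda\in\nabla_{\mathbf j}}\|_p\bigr)_{|\mathbf j|=\ell}\Bigr\|_q\le r\,2^{-\ell(\alpha+1/2-1/p)} .
$$

This holds on the mixed Besov ball of radius $r$ defined in [1]. Put $a=(d-1)(1/2-1/\max(p,q))$ and $a'=(d-1)(1/2-1/q)_+$.

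**Claim.** *For each $h$, some pyramid $m$ of index $h$ satisfies*

$$
\|f-f_m\|_\Psi\le C(B,j_0,\alpha,p,d)\,r\left(h^{a}2^{-\alpha h}+(L+1)^{a'}2^{-(\alpha-\gamma)L}\right).
$$

*Proof.* At each level $\ell=h+i\le L$, keep the $\lfloor\delta_iP_\ell\rfloor$ coefficients of largest modulus. By Hölder's inequality, the $p$-norm of the whole level is at most

$$
x_\ell=rJ_\ell^{(1/p-1/q)_+}2^{-\ell(\alpha+1/2-1/p)} .
$$

The discarded coefficients have Euclidean norm at most $\delta_i^{-\gamma}P_\ell^{1/2-1/p}x_\ell$. For $p\ge2$ this is Hölder's inequality. For $p<2$, each discarded coefficient has modulus at most $x_\ell(\delta_iP_\ell)^{-1/p}$, and we use $\|u\|_2^2\le\|u\|_\infty^{2-p}\|u\|_p^p$.

Now $P_\ell\asymp2^\ell J_\ell$, $J_\ell\asymp(\ell+1)^{d-1}$ and $h\le\ell+1\le h(i+2)$. So this norm is at most

$$
Cr\,h^a2^{-\alpha h}\,(i+2)^C2^{-(\alpha-\gamma)i},
$$

which is summable in $i$.

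For $\ell>L$, Hölder's inequality within and across blocks bounds the Euclidean norm of the whole level by $Cr(\ell+1)^{a'}2^{-(\alpha-\gamma)\ell}$. Summing over these levels gives the second term. ∎
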